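\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{{\rm h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:\ }
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theor*}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Optimal Low Degree Hardness for Broadcasting on Trees}
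\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the broadcasting model, a state is passed from the root of a tree to its $N$ leaves through a Markov chain, and one tries to infer the root from the leaves. Huang and Mossel proved that, for every ergodic chain below the Kesten--Stigum bound, polynomials of degree $N^{c}$ have vanishing correlation with the root. Their proof uses a decomposition of the polynomial across all scales of the tree, together with a degree 1 estimate from an earlier paper.

We give a short, self-contained proof. A single number measures how much conditioning on the root can change the second moment of a polynomial of a given degree. Using one orthogonal projection and one martingale, we show that this number obeys a linear recursion in the depth and the logarithm of the degree. The argument also gives the optimal exponential rate at which the correlation decays.
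\end{abstract}

\maketitle

\section{Introduction}

\para{Broadcasting on Trees.}
Give the root of a $d$-ary tree a random state, and let every other vertex obtain its state from its parent by one step of a Markov chain $M$. The reconstruction problem asks what the $N$ leaves reveal about the root. Write $\lambda$ for the second largest modulus of an eigenvalue of $M$. Above the \emph{Kesten--Stigum (KS) bound}, that is, when $d\lambda^2>1$, a linear statistic of the leaves stays correlated with the root at every depth \cite{KS66}.

\para{Low-Degree Complexity.}
Below the KS bound, Belief Propagation can sometimes still recover the root, and it runs in linear time. Koehler and Mossel \cite{KM22} asked whether low-degree polynomials always fail in this regime, and proved that degree $N^c$ fails when $\lambda=0$. Huang and Mossel answered the question for all ergodic chains, first for degree $c\log N$ \cite{HM24} and then for degree $N^c$ \cite{HM25}.

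\begin{theor*}[Huang and Mossel, informal]
Below the KS bound, a sum of functions of at most $N^c$ leaves each has correlation at most $N^{-c}$ with any function of the root.
\end{theor*}

\para{Our Contribution.}
We give a short proof of this theorem. It covers the same chains (including non-reversible ones and those with zero entries) and the same irregular trees as \cite{HM25}, with the same dependence on the irregularity. It assumes only elementary linear algebra and the convergence theorem for finite Markov chains. To our knowledge, the proof in \cite{HM25} is the only earlier one.

\subsection{Additional Background}
The KS bound is the threshold for reconstruction from the number of leaves in each state \cite{MP03}, and for reconstruction from very noisy leaves \cite{JM04}. It is not in general the threshold for reconstruction itself \cite{Mos01,Sly11}. The theorem above therefore cannot be proved by bounding the information that the leaves carry about the root. For lower bounds in terms of circuits rather than polynomials, see \cite{MMS20}.

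\subsection{Definitions and Main Result}
We work in the setting of \cite{HM25}.

\para{Tree Notations.}
Let $T$ be a finite tree with root $\rho$. Its $k$th \emph{layer} consists of the vertices at distance $k$ from $\rho$. All leaves lie in the last layer, whose index $\ell$ is the \emph{depth}, and $L$ denotes the set of leaves. A vertex $u$ in layer $k$ has \emph{height} $\h(u)=\ell-k$. We write $T_u$ for the subtree rooted at $u$, $L_u$ for its leaves, and $u^-$ for the parent of $u$.

\begin{defi}
Let $d,R\ge1$. The degree of $T$ is \emph{dominated by $d$ with parameter $R$} if, for all $k\geq 1$, no vertex has more than $Rd^k$ descendants at distance $k$.
\end{defi}

\para{Broadcasting Process.}
Let $M$ be an ergodic (irreducible and aperiodic) transition matrix on $[q]$, with stationary distribution $\pi$. The broadcasting process $X=(X_v)_{v\in T}$ has the law
\[
\mathbb P[X=x]=\pi(x_\rho)\prod_{v\ne\rho}M(x_{v^-},x_v).
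\]
Each $X_v$ has distribution $\pi$. We write $\E_a=\E[\,\cdot\mid X_\rho=a]$.

\begin{defi}[Efron--Stein Degree]
A function $f:[q]^L\to\mathbb R$ has \emph{degree} at most $D$ if it lies in the span of the functions that depend on at most $D$ coordinates.
\end{defi}

\begin{theor}\label{thm:main}
Let $M$ be ergodic with $d\lambda^2<1$, and let $\sqrt d\,\lambda<\gamma<1$. There is a constant $C=C(M,d,\gamma)$ with the following property. If $T$ has depth $\ell$ and degree dominated by $d$ with parameter $R$, then for every real $D\ge2$ and every $f$ of degree at most $D$,
\begin{equation}\label{eq:main}
\var\big[\E[f(X_L)\mid X_\rho]\big]\le D^{C(\log R+1)}\,\gamma^{2\ell}\,\var[f(X_L)].
\end{equation}
In particular, there is $c=c(M,d)>0$ such that if $D=\exp\big(c\ell/(\log R+1)\big)$ is at least $2$, then every $f$ of degree at most $D$ satisfies
\begin{equation}\label{eq:HM}
\var\big[\E[f(X_L)\mid X_\rho]\big]\le e^{-c\ell}\,\var[f(X_L)].
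\end{equation}
\end{theor}

\begin{rem}[The condition $D\ge2$]
Inequality \eqref{eq:HM} is the main theorem of \cite{HM25} (Theorem~1.5 there), where it is printed without the condition $D\ge2$. The condition only says that $\ell$ is at least a constant times $\log R+1$. The proof in \cite{HM25} needs this too, and the statement is false without it. Indeed, let $T$ consist of $R$ paths of length $\ell$ joined at the root, let $M$ be the symmetric chain on $\{\pm1\}$ with second eigenvalue $\lambda>0$, and let $f=\sum_{v\in L}x_v$. Then $f$ has degree $1$, and the ratio of the two variances is $R\lambda^{2\ell}/(R\lambda^{2\ell}+1-\lambda^{2\ell})$, which tends to $1$ as $R\to\infty$.
\end{rem}

\begin{rem}[The rate]
In \eqref{eq:main} the base $\gamma^2$ can be arbitrarily close to $d\lambda^2$. This is best possible already in degree $1$; see Remark~\ref{rem:sharp}. The rate in \cite{HM25} is governed by $\max\{d\lambda^2,\lambda\}$.
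\end{rem}

\subsection{Proof Overview}

\para{Overall inductive argument.}
Let $\delta_K(h)$ be the largest relative change in $\E f^2$ caused by conditioning on the root, over trees of depth $h$ and functions $f$ of degree less than $2^K$. For a fixed $\theta$ slightly above $\sqrt d\,\lambda$, we prove that
\[
\delta_{K+1}(h+m)\ \lesssim\ m\sqrt R\,\theta^m\,\delta_{K+1}(h)+Rd^m\,\delta_K(h).
\]
When $m$ is a large multiple of $\log R+1$, the first coefficient is small. Hence $\delta_K(h)$ decays exponentially in $h$, and each doubling of the degree costs a fixed factor.

\para{Reduction to degree 1.}
Cut the tree at its $m$th layer $A$. Given $X_A$, the subtrees below $A$ are independent. A monomial of degree less than $2^{K+1}$ can have degree $2^K$ or more in only one of them. In that subtree, project it onto the functions of degree less than $2^K$. The projection depends on the state of a single vertex of $A$. Pythagoras' theorem then gives
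\[
\E[f^2\mid X_A]\approx\Big\|f_0+\sum_{v\in A}g_v(X_v)\Big\|^2+\sum_{v\in A}s_v(X_v),
\]
with relative error $O(|A|\,\delta_K(h))$, where the $g_v$ are vector valued and $s_v\ge0$. The right side involves only degree 1 functions of $X_A$. A martingale argument shows that its mean changes by a relative amount $O(m\sqrt R\,\theta^m)$ when we condition on the root. Finally, $g_v$ and $s_v$ depend on $X_v$ only to order $\delta_{K+1}(h)$, which supplies the remaining factor.

\para{Comparison to Prior Works.}
Three ideas come from \cite{HM25}. The first is to compare conditional and unconditional inner products, by induction on the logarithm of the degree. The second is that only one subtree can carry more than half of the degree. The third is the state-dependent projection, which appears in \cite[Section~6]{HM25}. The martingale attached to a linear statistic is classical and goes back to \cite{KS66}.

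In \cite{HM25} the projection serves to estimate products $fg$ in which $g$ has the lower degree, and only at the bottom scale. To handle two factors of the higher degree, that paper splits each into pieces indexed by the vertices above that scale, using iterated projections along paths to the root. It then estimates all pairs of pieces and sums over pairs of layers. The degree 1 case is imported from \cite{HM24}.

The new point here is to keep the residuals of the projection. They are mutually orthogonal, so they contribute the additive term $\sum_v s_v$ to the second moment, and they control the size of the $g_v$. This closes the induction across one cut, and the multiscale decomposition is no longer needed. We also prove the degree 1 case directly, with a short telescoping argument that deals with zero entries of $M$.

\section{Basic Notations, Properties, and Parameter Settings}

Fix $M,d,R,\gamma$ as in Theorem~\ref{thm:main}. From now on, every tree has degree dominated by $d$ with parameter $R$. This property passes to the subtrees $T_v$ and to the top layers of a tree. Set
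\[
\mu=\tfrac12\big(\lambda+\gamma/\sqrt d\,\big),\qquad \theta=\sqrt d\,\mu,\qquad\text{so that}\qquad \lambda<\mu\le\theta<\gamma<1.
\]
The letter $C$ denotes constants that depend only on $M,d,\gamma$ and may change from line to line.

\subsection{Elementary facts}
By ergodicity, $\pi_*:=\min_a\pi(a)>0$, and there is $r\ge1$ such that all entries of $M^r$ are positive. For a function $\phi$ from $[q]$ to a Euclidean space, write
\[
M\phi(a)=\sum_bM(a,b)\phi(b),\qquad \pi(\phi)=\sum_b\pi(b)\phi(b),\qquad \osc\phi=\max_{a,b}\|\phi(a)-\phi(b)\|.
\]
The matrix $M-\mathbf 1\pi$ has spectral radius $\lambda<\mu$, so $\sum_b|M^k(a,b)-\pi(b)|\le C\mu^k$. Therefore, with $C$ independent of the dimension,
\begin{equation}\label{eq:mix}
\|M^k\phi(a)-\pi(\phi)\|\le C\mu^k\osc\phi\qquad(k\ge0).
\end{equation}
For real $\phi\ge0$ we also have
\begin{equation}\label{eq:pos}
\osc\phi\le\max\phi\le\pi(\phi)/\pi_*.
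\end{equation}
Finally, we use \emph{polarization}: if a symmetric bilinear form on a Euclidean space satisfies $|\mathcal B(p,p)|\le\delta\|p\|^2$ for all $p$, then $|\mathcal B(p,p')|\le\delta\|p\|\|p'\|$ for all $p,p'$.

\subsection{Induction Step Setup}
Inside expectations we abbreviate $f(X_L)$ to $f$.

\begin{defi}\label{def:delta}
For integers $K,h\ge0$, let $\delta_K(h)$ be the least $\delta\ge0$ such that
\[
|\E_af^2-\E f^2|\le\delta\,\E f^2
\]
for every tree of depth $h$, every $f$ of degree less than $2^K$, and every $a\in[q]$.
\end{defi}

Functions of degree $0$ are constant, so $\delta_0(h)=0$. By \eqref{eq:pos}, we always have $\delta_K(h)\le1/\pi_*$.

\begin{theor}[Inductive step]\label{thm:step}
There is $C_0=C_0(M,d,\gamma)$ such that for all $K,h\ge0$ and $m\ge1$,
\[
\delta_{K+1}(h+m)\le C_0\,m\sqrt R\,\theta^m\,\delta_{K+1}(h)+C_0Rd^m\,\delta_K(h).
\]
\end{theor}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:step}]
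Since $\theta<\gamma$, we can choose $1\le m\le C(\log R+1)$ with $C_0m\sqrt R\,\theta^m\le\gamma^m/2$. Put $B=\gamma^{-m}\max\{2C_0Rd^m,1/\pi_*\}$, so that $\log B\le C(\log R+1)$. We claim that
\[
\delta_K(h)\le B^K\gamma^h\qquad\text{for all }K,h\ge0.
\]
If $K=0$ or $h<m$, this follows from the two bounds after Definition~\ref{def:delta}. The other cases follow by induction on $h$, because Theorem~\ref{thm:step} gives
\[
\delta_{K+1}(h+m)\le\tfrac12\gamma^m\cdot B^{K+1}\gamma^h+\tfrac12B\gamma^m\cdot B^K\gamma^h=B^{K+1}\gamma^{h+m}.
\]

Now let $f$ have degree at most $D$, and assume as we may that $\E f=0$. Take $K=\lfloor\log_2D\rfloor+1$, so that $D<2^K$ and $K\le2\log_2D$. Apply polarization to the form $\E_a[pp']-\E[pp']$ on the functions of degree less than $2^K$ in $L^2(X_L)$, with $p=f$ and $p'=1$. For every $a$ we get
\[
(\E_af)^2\le\delta_K(\ell)^2\,\E f^2\le D^{4\log_2B}\,\gamma^{2\ell}\,\E f^2.
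\]
Averaging over $a\sim\pi$ proves \eqref{eq:main}. For \eqref{eq:HM}, take $\gamma=(1+\sqrt d\,\lambda)/2$ and $c=2\log(1/\gamma)/(C+1)$, with $C$ from \eqref{eq:main}. Then $D^{C(\log R+1)}\gamma^{2\ell}=e^{Cc\ell}\gamma^{2\ell}=e^{-c\ell}$.
\end{proof}

\para{Organization of the paper.}
It remains to prove Theorem~\ref{thm:step}. Part~I treats vector-valued functions of degree 1. Part~II reduces the general case to them, and Section~\ref{sec:step} combines the two.

\section{Part I: Functions of Degree 1}

\begin{prop}\label{prop:linear}
Let $T$ have depth $m\ge1$, and let $F=\sum_{v\in L}\phi_v(X_v)$, where the $\phi_v$ take values in a common Euclidean space. If $\E\|F\|^2\le1$, then for every $a\in[q]$,
\[
\big|\E_a\|F\|^2-\E\|F\|^2\big|\le Cm\sqrt R\,\theta^m\,\tau,
\qquad\text{where}\quad
\tau^2=\min\Big\{1,\ \sum_{v\in L}(\osc\phi_v)^2\Big\}.
\]
\end{prop}

\begin{proof}
For each vertex $u$, put $\Phi_u=\sum_{v\in L_u}\phi_v$ and $\phi_u=M^{\h(u)}\Phi_u$. This agrees with the given functions on the leaves. For any other $u$, the function $\phi_u$ is the sum of $M\phi_v$ over the children $v$ of $u$.

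\step{Martingale decomposition}
Telescoping gives
\[
F=\phi_\rho(X_\rho)+\sum_{v\ne\rho}\xi_v,\qquad \xi_v:=\phi_v(X_v)-M\phi_v(X_{v^-}).
\]
Reveal the vertices one at a time, parents before children. The $\xi_v$ are then martingale differences, whatever the state of the root. Hence
\begin{equation}\label{eq:mart}
\E_a\|F\|^2=\|\phi_\rho(a)\|^2+\sum_{v\ne\rho}\E_a\|\xi_v\|^2.
\end{equation}
Set also $\xi_\rho=\phi_\rho(X_\rho)-\pi(\phi_\rho)$, and define
\[
\sigma_v^2=\E\|\xi_v\|^2,\qquad \beta_j=\sum_{\h(u)=j}\sigma_u^2.
\]
Averaging \eqref{eq:mart} over $a\sim\pi$ shows that $\sum_v\sigma_v^2\le1$.

\step{The variance of a layer}
We claim that
\begin{equation}\label{eq:layer}
\beta_j\le CR\,\theta^{2j}\tau^2\qquad(0\le j\le m).
\end{equation}
Let $\h(u)=j$. By \eqref{eq:mix},
\begin{equation}\label{eq:sigma}
\sigma_u\le\osc\phi_u\le C\mu^j\osc\Phi_u.
\end{equation}
By Cauchy--Schwarz, $(\osc\Phi_u)^2\le Rd^j\sum_{v\in L_u}(\osc\phi_v)^2$. Since $d\mu^2=\theta^2$, squaring \eqref{eq:sigma} and summing over $u$ proves \eqref{eq:layer} when $\tau<1$.

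Suppose now that $\tau=1$. For $j<r$ the claim follows from $\beta_j\le1$, so let $j\ge r$. Fix a state $b$. As $M^r(1,b)>0$, there are states $a_0=b,a_1,\dots,a_r=1$ with $M(a_{i+1},a_i)>0$ for all $i<r$. The functions $\phi_v$ with $v\in T_u$ and $\h(v)=i$ add up to $M^i\Phi_u$. So the following sum telescopes:
\[
\sum_{i=0}^{r-1}\ \sum_{v\in T_u,\ \h(v)=i}\big[\phi_v(a_i)-M\phi_v(a_{i+1})\big]=\Phi_u(b)-M^r\Phi_u(1).
\]
Each bracket is a value that $\xi_v$ takes with probability at least $\pi(a_{i+1})M(a_{i+1},a_i)\ge1/C$. Its norm is therefore at most $C\sigma_v$. There are at most $rRd^j$ brackets, and $M^r\Phi_u(1)$ does not depend on $b$. By Cauchy--Schwarz,
\[
(\osc\Phi_u)^2\le CRd^j\sum_{v\in T_u}\sigma_v^2.
\]
Insert this in \eqref{eq:sigma}, sum over $u$, and use $\sum_v\sigma_v^2\le1$. This completes the proof of \eqref{eq:layer}.

\step{Conditioning on the root}
We compare each term of \eqref{eq:mart} with its average over $a\sim\pi$. By \eqref{eq:pos}, $\|\phi_\rho(a)\|\le C$ and $\|\phi_\rho(a)-\pi(\phi_\rho)\|\le C\sigma_\rho$ for all $a$. So the first term has oscillation at most $C\sigma_\rho=C\sqrt{\beta_m}$.

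If $\h(v)=j<m$, then $\E[\|\xi_v\|^2\mid X_{v^-}]$ is a nonnegative function of $X_{v^-}$ with mean $\sigma_v^2$, and $v^-$ lies in layer $m-j-1$. By \eqref{eq:mix} and \eqref{eq:pos},
\[
\big|\E_a\|\xi_v\|^2-\sigma_v^2\big|\le C\mu^{m-j}\sigma_v^2.
\]
Using $\beta_j\le\sqrt{\beta_j}$, then \eqref{eq:layer} and $\mu\le\theta$, we conclude that
\[
\big|\E_a\|F\|^2-\E\|F\|^2\big|\le C\sum_{j=0}^m\mu^{m-j}\sqrt{\beta_j}\le Cm\sqrt R\,\theta^m\tau.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:sharp}
On the $d$-ary tree of depth $\ell$, let $F=\sum_{v\in L}\psi(X_v)$, where $\psi$ is a complex eigenvector of $M$ whose eigenvalue has modulus $\lambda>0$, and $\pi(|\psi|^2)=1$. Then $\sigma_\rho^2=(d\lambda)^{2\ell}$ and $\beta_j\le d^{\ell-j}(d\lambda)^{2j}$, so $\E|F|^2\le d^\ell/(1-d\lambda^2)$. For the real or the imaginary part of $F$, the ratio of the variances in \eqref{eq:main} is thus at least $(1-d\lambda^2)(d\lambda^2)^\ell$.
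\end{rem}

\section{Part II: Decomposition of a Polynomial of Degree Less Than \texorpdfstring{$2^{K+1}$}{2\^{}(K+1)}}\label{sec:decomp}

Fix $K,h\geq0$ and $m\geq1$, a tree $T$ of depth $h+m$, and a function $f$ of degree less than $2^{K+1}$. Let $A$ be the $m$th layer, so that $|A|\le Rd^m$, and put
\[
\eps=\delta_K(h),\qquad\delta=\delta_{K+1}(h),\qquad\eta=Rd^m\eps.
\]
Throughout this section we assume $\eta\le1/4$. In particular $\eps\le1/4$.

\subsection{Product measures}
Group the variables into blocks $y_v=x_{L_v}$, for $v\in A$. Let $\nu_v^a$ be the law of $X_{L_v}$ given $X_v=a$, and let $\nu_v=\sum_a\pi(a)\nu_v^a$. We restrict $y_v$ to the support of $\nu_v$, which contains the support of each $\nu_v^a$. Given the states in layers $0,\dots,m$, with $X_A=x$, the leaves have the product law $\nu^x=\bigotimes_{v\in A}\nu_v^{x_v}$. We use two further inner products:
\[
\langle\cdot,\cdot\rangle\ \text{ is that of }L^2\Big(\bigotimes_{w\in A}\nu_w\Big),
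\qquad
\langle\cdot,\cdot\rangle_{v,a}\ \text{ is that of }L^2\Big(\nu_v^a\otimes\bigotimes_{w\ne v}\nu_w\Big).
\]
Their norms are $\|\cdot\|$ and $\|\cdot\|_{v,a}$.

Let $\cU_v\subseteq\cV_v$ be the subspaces of $L^2(\nu_v)$ given by the functions of degree less than $2^K$ and less than $2^{K+1}$, respectively. Let $\cW_v$ be the orthogonal complement of $\cU_v$ in $\cV_v$. Let $\cU=\bigotimes_{v\in A}\cU_v$ be the span of the products $\prod_vp_v(y_v)$ with $p_v\in\cU_v$. Definition~\ref{def:delta}, applied to $T_v$, says that
\begin{equation}\label{eq:swap}
\Big|\int p^2\,d\nu_v^a-\int p^2\,d\nu_v\Big|\le
\begin{cases}
\eps\int p^2\,d\nu_v&\text{if }p\in\cU_v,\\[2pt]
\delta\int p^2\,d\nu_v&\text{if }p\in\cV_v.
\end{cases}
\end{equation}
The same bounds hold for a function $p$ of all the blocks that lies in $\cU_v$, or in $\cV_v$, as a function of $y_v$. To see this, fix the other blocks, apply \eqref{eq:swap}, and integrate them against any measure.

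\subsection{The decomposition}
We can write
\begin{equation}\label{eq:split}
f=f_0+\sum_{v\in A}f_v,\qquad f_0\in\cU,\qquad f_v\in\cW_v\otimes\bigotimes_{w\ne v}\cU_w.
\end{equation}
Indeed, $f$ is a linear combination of indicators $\mathbf 1\{x_S=z_S\}$ with $|S|<2^{K+1}$. Each of these is a product over the blocks, and $|S\cap L_v|\ge2^K$ for at most one $v$. If there is such a $v$, split its factor according to $\cV_v=\cU_v\oplus\cW_v$.

Since $\eps<1$, the inner product of $L^2(\nu_v^a)$ is positive definite on $\cU_v$, by \eqref{eq:swap}. So there is a unique linear map $\Gamma_v^a:\cV_v\to\cU_v$ such that $p-\Gamma_v^ap$ is orthogonal to $\cU_v$ in $L^2(\nu_v^a)$ for every $p\in\cV_v$. Let it act on the block $y_v$, and define
\[
g_v(a)=\Gamma_v^af_v\in\cU,\qquad e_v(a)=f_v-g_v(a),\qquad s_v(a)=\|e_v(a)\|_{v,a}^2.
\]
We regard $g_v$ as a function from $[q]$ to the Euclidean space $(\cU,\|\cdot\|)$. For $x\in[q]^A$, put
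\[
F(x)=f_0+\sum_{v\in A}g_v(x_v),\qquad G(x)=\|F(x)\|^2+\sum_{v\in A}s_v(x_v).
\]

\begin{lemma}[Conditional second moment]\label{lem:squares}
For every $x\in[q]^A$,
\[
\Big|\int f^2\,d\nu^x-G(x)\Big|\le2\eta\,G(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $f=F(x)+\sum_ve_v(x_v)$. Integrating over $y_v$ first, we see that $e_v(x_v)$ is orthogonal in $L^2(\nu^x)$ to every function that lies in $\cU_v$ as a function of $y_v$. These include $F(x)$ and all $e_w(x_w)$ with $w\ne v$. Hence
\[
\int f^2\,d\nu^x=\int F(x)^2\,d\nu^x+\sum_{v\in A}\int e_v(x_v)^2\,d\nu^x.
\]
Now replace $\nu_w^{x_w}$ by $\nu_w$, one block at a time. Do this for all $w$ in the first integral, and for all $w\ne v$ in the integral of $e_v(x_v)^2$. The result is $G(x)$. The first case of \eqref{eq:swap} applies to each replacement, so
\[
(1-\eps)^{|A|}G(x)\le\int f^2\,d\nu^x\le(1+\eps)^{|A|}G(x).
\]
Finally, $(1-\eps)^{|A|}\ge1-\eta$ and $(1+\eps)^{|A|}\le e^\eta\le1+2\eta$.
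\end{proof}

\begin{lemma}[Dependence on one state]\label{lem:osc}
If $\delta\le1/2$, then for every $v\in A$,
\[
(\osc g_v)^2\le32\,\delta^2\,\pi(s_v)\qquad\text{and}\qquad\osc s_v\le4\delta\,\pi(s_v).
\]
\end{lemma}

\begin{proof}
Fix $a$ and write $g=g_v(a)$. We have $\langle f_v,g\rangle=0$ because $\cW_v\perp\cU_v$, and $\langle f_v-g,g\rangle_{v,a}=0$ by the definition of $\Gamma_v^a$. The second case of \eqref{eq:swap} and polarization give
\[
\tfrac12\|g\|^2\le\|g\|_{v,a}^2=\langle f_v,g\rangle_{v,a}-\langle f_v,g\rangle\le\delta\|f_v\|\|g\|.
\]
Thus $\|g_v(a)\|\le2\delta\|f_v\|$ for all $a$, and $\osc g_v\le4\delta\|f_v\|$. The same two orthogonality relations give
\[
(1-\delta)\|f_v\|^2\le(1-\delta)\|f_v-g\|^2\le s_v(a)\le\|f_v\|_{v,a}^2\le(1+\delta)\|f_v\|^2.
\]
Hence $\osc s_v\le2\delta\|f_v\|^2$ and $\|f_v\|^2\le2\pi(s_v)$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

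\begin{proof}
We keep the notation of Section~\ref{sec:decomp}. If $\eta>1/4$, then $\delta_{K+1}(h+m)\le1/\pi_*\le4\eta/\pi_*$ and we are done. So assume $\eta\le1/4$, and write $F=F(X_A)$ and $G=G(X_A)$. If $\E G=0$, then $f=0$ almost surely by Lemma~\ref{lem:squares}, and there is nothing to prove for this $f$. Otherwise, rescale $f$ so that
\[
\E G=\E\|F\|^2+\sum_{v\in A}\pi(s_v)=1.
\]
Then
\[
\min\Big\{1,\ \sum_{v\in A}(\osc g_v)^2\Big\}\le32\,\delta^2
\qquad\text{and}\qquad
\sum_{v\in A}\osc s_v\le C\delta.
\]
For $\delta\le1/2$ both bounds come from Lemma~\ref{lem:osc}. For $\delta>1/2$ the first is trivial and the second follows from \eqref{eq:pos}.

Apply Proposition~\ref{prop:linear} to $F$, on the tree formed by layers $0,\dots,m$. Here we absorb the constant vector $f_0$ into one of the $g_v$, which does not change its oscillation. Apply \eqref{eq:mix} to each $s_v$. Together these give
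\[
|\E_aG-\E G|\le Cm\sqrt R\,\theta^m\delta+C\mu^m\delta\le Cm\sqrt R\,\theta^m\delta.
\]
By Lemma~\ref{lem:squares}, and since $\E_aG\le1/\pi_*$,
\[
|\E_af^2-\E f^2|\le|\E_aG-\E G|+2\eta\,(\E_aG+\E G)\le Cm\sqrt R\,\theta^m\delta+C\eta.
\]
The same lemma gives $\E f^2\ge1-2\eta\ge1/2$. As $T$, $f$ and $a$ were arbitrary, we conclude that
\[
\delta_{K+1}(h+m)\le Cm\sqrt R\,\theta^m\,\delta_{K+1}(h)+CRd^m\,\delta_K(h).\qedhere
\]
\end{proof}

\end{document}
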